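\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\rk}{{\rm rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\bf Nielsen zeta functions for maps on aspherical 3-manifolds are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every self-map of a compact orientable aspherical 3-manifold, some power of the Nielsen zeta function is a rational function. Nothing is assumed about the degree of the map or the geometry of the manifold. The dimension is optimal: in every dimension at least four we construct a closed aspherical manifold with a self-map whose Nielsen zeta function is transcendental.
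\end{abstract}

\section{Introduction}
The fixed points of a self-map $f$ of a compact polyhedron are divided into classes, and each class has an integer index. The Nielsen number $N(f)$ counts the classes of non-zero index. It is a lower bound for the number of fixed points of every map homotopic to $f$ (see \cite{Ji}). The Nielsen numbers of the iterates of $f$ are collected in the Nielsen zeta function
\[ N_f(z)=\exp\left(\sum_{n=1}^{\infty}\frac{N(f^n)}{n}z^n\right).\]
The same series formed with Lefschetz numbers is always rational. A basic problem, due to Fel'shtyn \cite{Fe1}, is to decide for which spaces and maps $N_f(z)$ is rational, or at least algebraic. We call $N_f(z)$ a \emph{radical of a rational function} if one of its positive powers is rational. In that case $N(f^n)=\sum c_i\lambda_i^n$ for finitely many rational numbers $c_i$ and algebraic numbers $\lambda_i$.

\medskip

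Pilyugina and Fel'shtyn \cite{PF} obtained radicals of rational functions for periodic maps and for homeomorphisms of surfaces. Fel'shtyn \cite{Fe2} went on to homeomorphisms of hyperbolic 3-manifolds and of some other 3-manifolds. The Nielsen theory of homeomorphisms in dimension three was developed further by Jiang, Wang and Wu \cite{JWW}. For arbitrary maps, Dekimpe and Dugardein \cite{DD} proved rationality on infra-nilmanifolds, and Fel'shtyn and Lee \cite{FL} treated infra-solvmanifolds of type (R); see \cite{Te} for recent work on virtually polycyclic groups. Among closed 3-manifolds, these results on arbitrary maps cover the Euclidean, Nil and Sol geometries.

\medskip

Our main result (Theorem~\ref{main}) is that \emph{$N_f(z)$ is a radical of a rational function for every self-map $f$ of every compact orientable aspherical 3-manifold}, with or without boundary. We also show (Theorem~\ref{four}) that \emph{in every dimension at least four, some self-map of a closed orientable aspherical manifold has a transcendental Nielsen zeta function}. So for orientable aspherical manifolds, algebraicity holds for all maps exactly up to dimension three. Further examples show that radicals of every degree occur, and that asphericity is needed.

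\medskip

The difficulty lies in maps of degree zero, which need not respect the geometric decomposition. Their stable image can be a free product of groups of manifolds with boundary, and such groups embed in themselves in complicated ways. We build a sequence of trees on which the map acts, and count fixed point classes on one tree at a time. Free products are handled with the train tracks of Bestvina and Handel \cite{BH}. In Seifert pieces, exponentially many classes can merge with classes of neighbouring pieces, and we control this with index formulas for graph maps \cite{JWZ,ZZ1,ZZ2}. For hyperbolic pieces we use the degeneration theory of Morgan and Shalen \cite{MS1,MS3}. Limiting actions on trees were applied to self-embeddings of Kleinian groups before, for instance in \cite{DP}.

\section{Lifts and their indices}
A \emph{pair} $(G,\varphi)$ consists of a finitely generated group and an injective endomorphism. Its \emph{lifts} are the symbols $gt^n$ with $g\in G$ and $n\geq1$. They form a semigroup under the rule $tg=\varphi(g)t$, and $n$ is called the \emph{degree}. A lift $\gamma=gt^n$ defines the endomorphism $\gamma_*(x)=g\varphi^n(x)g^{-1}$, and $C(\gamma)=\Fix(\gamma_*)$ is the centralizer of $\gamma$ in $G$. A \emph{class} is a $G$-conjugacy class of lifts. The \emph{ray} of $\delta$ consists of all lifts conjugate to a power of $\delta$. Two lifts are \emph{commensurable} if they have conjugate powers.

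Suppose that $G$ is of \emph{finite type}, that is, the fundamental group of a finite aspherical complex, and let $f$ induce $\varphi$. The lifts of degree $n$ are then the lifts of $f^n$ to the universal cover, and their classes are the fixed point classes of $f^n$. We write $\ind(\gamma)$ or $\ind_G(\gamma)$ for the index, and call $\gamma$ \emph{essential} if it is non-zero. So $N(\varphi^n)=N(f^n)$ counts the essential classes of degree $n$. For the commutativity of Nielsen numbers, and for the index formulas for finite coverings and fibre maps, we refer to \cite{Ji}.

\medskip

A sequence $u(n)$, with values in any set, is \emph{gcd-periodic} if there is an $m$ such that $u(n)=u(\gcd(n,m))$ for all $n$. Let $\LL$ be the $\Q$-span of the sequences $\tr(A^n)$, where $A$ is a square rational matrix. Since $\exp\sum\tr(A^n)z^n/n=1/\det(I-zA)$, the function $N_f(z)$ is a radical of a rational function if and only if $N(f^n)$ lies in $\LL$.

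Tensor products show that $\LL$ is a ring. Block cyclic matrices show that if $u\in\LL$, then so is the sequence which equals $u(n/d)$ when $d\mid n$ and $0$ otherwise. In particular $\LL$ contains all rational gcd-periodic sequences.

\begin{definition}
A pair $(G,\varphi)$ of finite type is good if
\begin{itemize}
\item[{\rm (G1)}] for every lift $\gamma$, the sequence $j\mapsto\ind(\gamma^j)$ is gcd-periodic, and
\item[{\rm (G2)}] the sequence $N(\varphi^n)$ lies in $\LL$.
\end{itemize}
\end{definition}

We call $G$ \emph{flat} if it is trivial, $\Z$, $\Z^2$ or the Klein bottle group. A lift $\gamma$ is then represented by an affine map with linear part $D_\gamma$, and
\begin{equation}\label{flat}
\ind(\gamma)=\sgn\det(I-D_\gamma)
\end{equation}
(see \cite{Du}). This gives (G1), and (G2) is a case of the theorem of \cite{DD}. So pairs on flat groups are good.

\medskip

A group is \emph{equationally noetherian} if every system of equations in finitely many variables has the same solutions in it as some finite subsystem. This property passes to subgroups. It holds for linear groups, and for fundamental groups of compact 3-manifolds by Groves, Hull and Liang \cite{GHL}. Until Section~\ref{examples}, the groups we consider are torsion-free 3-manifold groups or groups of compact 2-orbifolds. So they are equationally noetherian, and the orders of their torsion elements are bounded.

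\begin{lemma}\label{noether}
Let $\theta$ be any endomorphism of $G$. Then the chain of kernels $\ker\theta^j$ stabilizes, and the sequence of subgroups $\Fix(\theta^j)$ is gcd-periodic.
\end{lemma}
\begin{proof}
Write elements of $G$ as words $w$ in a finite generating tuple $a$. The system of equations $w(x)=1$, with $w\in\bigcup\ker\theta^j$, is equivalent to a finite subsystem. For large $j$ the tuple $\theta^j(a)$ solves this subsystem, and hence the whole system. In the same way, for a suitable $m$ the tuple $(\theta^m(a),a)$ solves all equations $w(x)=w(y)$ with $w$ periodic under $\theta$. So $\theta^m$ fixes every periodic element, and $\Fix(\theta^j)=\Fix(\theta^{\gcd(j,m)})$.
\end{proof}

\begin{lemma}\label{rays}
Let $(G,\varphi)$ be a pair.
\begin{enumerate}
\item For any two lifts, the property that they have conjugate powers of degree $n$ is gcd-periodic in $n$.
\item If $G=\Z$, every commensurability class is a union of at most two rays.
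\item Let $G_0$ be a $\varphi$-invariant subgroup of finite index. The lifts of $G_0$ on a given ray of $G$ lie on finitely many rays of $G_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After passing to powers, we may assume that the lifts $\gamma,\delta$ have the same degree. Choose $m$ such that $C(\gamma^j)\subseteq C(\gamma^m)$ for all $j$, and let $e$ be a common multiple of the orders of the torsion elements. Suppose that, after conjugating $\delta$, we have $\delta^j=\gamma^j$. Write $\delta=u\gamma$. Then $u$ commutes with $\gamma^j$, and hence with $\gamma^m$. Therefore $\delta^m=u'\gamma^m$ with $u'\in C(\gamma^m)$, and $u'^j=1$. So $\delta^{me}=\gamma^{me}$. Lifts can be cancelled on the right, so the Euclidean algorithm gives $\delta^d=\gamma^d$ for $d=\gcd(j,me)$.

(2) Let $G=\langle c\rangle$ and $\varphi(c)=c^l$. If $|l|\geq2$, each lift acts affinely on $\R$ with one fixed point, and the lifts fixing a given point are the powers of one lift. If $l=\pm1$, the lifts $c^at^n$ which commute with $c$ and have a given slope $a/n$ are the powers of one lift. If $l=-1$, the lifts of odd degree and those of slope $0$ together form the rays of $t$ and $ct$.

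(3) Such a lift is $G_0$-conjugate to $x\delta^jx^{-1}$, where $\delta$ generates the ray and $x$ is one of finitely many coset representatives. For given $x$, the exponents $j$ which yield a lift of $G_0$ are closed under sums and positive differences. So they are the multiples of a single integer.
\end{proof}

\section{Counting classes on a tree}
Let $(H,\varphi)$ be a pair of finite type. Let $H$ act cocompactly on a contractible simplicial complex $S$, such that the stabilizer of each simplex fixes it pointwise and is of finite type. Let $F:S\to S$ satisfy $F(hx)=\varphi(h)F(x)$. Then the lift $ht^n$ acts on $S$ as $hF^n$. We consider maps of two kinds.
\begin{itemize}
\item[(a)] $F$ is simplicial, and a lift which maps a simplex onto itself fixes it pointwise. The \emph{sites} are the simplices, and we put $\sigma_s=(-1)^{\dim s}$.
\item[(b)] $S$ is a metric tree whose edges all have the same stabilizer. There is a $\lambda>1$ such that each $F^n$ maps each edge onto a geodesic edge path, stretching it uniformly by $\lambda^n$. The \emph{sites} are the vertices, the directions at vertices and the interior points of edges, and we put $\sigma_s=1$.
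\end{itemize}
A \emph{marking} is a couple $(\gamma,s)$, where $s$ is a site and $\gamma s=s$. If some lift fixes $s$, let $\tau$ be one of minimal degree $d$. The lifts fixing $s$ are then the lifts of the pair $(H_s,\tau_*)$, with their degrees multiplied by $d$. We write $\ind_s(\gamma)$ for the index in this pair, and call the marking essential if $\ind_s(\gamma)\neq0$. The \emph{ray} of a marking $(\delta,s)$ consists of the $H$-conjugates of the markings $(\delta^j,s)$. The same reasoning shows that \emph{the lifts which fix an object with trivial stabilizer are the powers of a single lift}. We use this repeatedly.

\begin{proposition}\label{trace}
For every lift $\gamma$ we have
\[ \ind(\gamma)=\sum_s \pm\,\ind_s(\gamma),\]
where $s$ runs over the $C(\gamma)$-orbits of sites fixed by $\gamma$. In case {\rm (a)} the sign is $\sigma_s$. In case {\rm (b)} it is $+$ at vertices and $-$ at directions, and at an interior point it is $-$ or $+$ according as $\gamma$ preserves or reverses the local orientation.
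\end{proposition}
\begin{proof}
The formal sum $\sum\ind(\gamma)[\gamma]$ over the classes of degree $n$ is the Reidemeister trace. It is the alternating sum of the traces of a $\varphi^n$-semilinear chain map on any finite free resolution of $\Z$ over $\Z H$ (see \cite{Ji2}). Such traces are defined for all modules with a finite free resolution, and they are additive in short exact sequences. We apply this to the augmented chain complex of $S$. Its terms are sums of modules $\Z[H/H_s]$, whose resolutions are induced from $H_s$. Each time a lift maps a cell $s$ over itself, we obtain the Reidemeister trace of the corresponding endomorphism of $H_s$, multiplied by $(-1)^{\dim s}$ and by the local degree. In case (b), each such crossing of an edge contains exactly one fixed point. This point is either interior or determines a fixed direction.
\end{proof}

Let $\Lambda(n)$ be the number of conjugacy classes of essential markings $(\gamma,s)$ of degree $n$, each counted with the sign $\sigma_s$. In case (a) there are finitely many orbits of sites, so $\Lambda\in\LL$ as soon as all the pairs $(H_s,\tau_*)$ are good. We now compare $\Lambda(n)$ with $N(\varphi^n)$.

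In case (a) we may first discard markings which cancel. A \emph{core} assigns to every lift $\gamma$ a subcomplex $Y(\gamma)$ with the following properties:
\begin{itemize}
\item $Y(\gamma^j)=Y(\gamma)$, $Y(h\gamma h^{-1})=hY(\gamma)$ and $\gamma Y(\gamma)\subseteq Y(\gamma)$;
\item the markings $(\gamma,s)$ with $s$ outside $Y(\gamma)$ are matched $H$-equivariantly in couples $(\gamma,v)$, $(\gamma,e)$, where $v$ is a vertex, $e$ is an edge and $\ind_v(\gamma)=\ind_e(\gamma)$.
\end{itemize}
Matched markings cancel both in Proposition~\ref{trace} and in $\Lambda$. Unless a core is specified, $Y(\gamma)$ consists of all sites. An essential marking $(\gamma,s)$ with $s$ in $Y(\gamma)$ is \emph{crowded} if $\gamma$ fixes a second site of $Y(\gamma)$.

For Seifert manifolds we have to work modulo the fibre. So let $Z$ be a normal subgroup which acts trivially on $S$ and satisfies $\varphi^{-1}(Z)=Z$. When $Z\neq1$, we take $Y(\gamma)$ to consist of all sites. For a lift $\delta$, let $\nu(\delta)$ be the number of essential classes which are conjugate to $\delta$ modulo $Z$. We consider the condition
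\begin{itemize}
\item[{\rm (G3)}] for every lift $\delta$, the sequence $j\mapsto\nu(\delta^j)$ lies in $\LL$.
\end{itemize}

\begin{lemma}\label{count}
Suppose that $\Lambda\in\LL$ and that, modulo $Z$, the crowded markings lie on finitely many rays.
\begin{enumerate}
\item If $(H,\varphi)$ and all pairs $(H_s,\tau_*)$ satisfy {\rm (G3)}, then $(H,\varphi)$ satisfies {\rm (G2)}.
\item If $Z=1$ and all pairs $(H_s,\tau_*)$ satisfy {\rm (G1)}, then $(H,\varphi)$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
We discard the markings outside the core. Let $(\delta_i,s_i)$, with $s_i$ in $Y(\delta_i)$, generate the given rays, and let $\mathcal E$ be the set of all markings which lie on these rays modulo $Z$. Call a lift \emph{special} if it lies on the ray of some $\delta_i$ modulo $Z$.

If $\gamma$ is special, then $(\gamma,s')\in\mathcal E$ for some $s'$. Every other essential marking $(\gamma,s)$ is crowded, so it lies in $\mathcal E$ as well. If $\gamma$ is not special and $(\gamma,s)$ is essential, then $s$ is the only site of $Y(\gamma)$ fixed by $\gamma$. In that case $\sigma_s=1$ and $\ind(\gamma)=\pm\ind_s(\gamma)$. So the non-special essential classes correspond bijectively to the classes of essential markings outside $\mathcal E$, and
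\[ N(\varphi^n)=\Lambda(n)-\Lambda_{\mathcal E}(n)+N_{\rm sp}(n).\]
Here $\Lambda_{\mathcal E}$ is the contribution of $\mathcal E$ to $\Lambda$, and $N_{\rm sp}$ counts the special essential classes. Each of these two terms is a signed sum of values of $\nu$ along finitely many rays, in which coinciding classes are counted once. The coincidences are gcd-periodic by Lemma~\ref{rays}(1), applied to $H/Z$ and to the groups $H_{s_i}/Z$. As $\LL$ is a ring, this proves (1).

For (2), fix a lift $\gamma$. If $\gamma$ fixes a site $s$ of $Y(\gamma)$, add the ray of $(\gamma,s)$ to $\mathcal E$. If it fixes none, then no power of $\gamma$ fixes exactly one, because $\gamma$ would preserve that site. In both cases all essential markings $(\gamma^j,s)$ lie in $\mathcal E$. By Proposition~\ref{trace} and Lemma~\ref{rays}(1), $\ind(\gamma^j)$ is then gcd-periodic. So (G1) holds. When $Z=1$, (G1) implies (G3), and (1) applies.
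\end{proof}

For example, suppose that $\varphi$ is induced by a simplicial automorphism of a finite aspherical complex. Take for $S$ the universal cover, barycentrically subdivided. All stabilizers are trivial, so all markings lie on finitely many rays, and the pair is good.

\section{Free products}
The next proposition adapts the train track theory of \cite{BH}; for injective endomorphisms of free groups, see also \cite{DV}. We need it for arbitrary free products, so we include the proof.

\begin{proposition}\label{train}
Let $(Q,\varphi)$ be a pair, where $Q$ is a non-trivial free product. There is a cocompact $Q$-tree $S$, with trivial edge stabilizers and no global fixed point, and an equivariant map $F$ of kind {\rm (a)} or {\rm (b)} with the following property. The markings $(\gamma,s)$ for which $\gamma$ fixes a second site lie on finitely many rays.
\end{proposition}
\begin{proof}
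A free factor system is a set of conjugacy classes of non-trivial subgroups $A_1,\dots,A_k$ with $Q=A_1*\dots*A_k*F_r$, where $F_r$ is free of rank $r$. It is proper if it does not consist of $Q$, and invariant if each $\varphi(A_i)$ is conjugate into some $A_j$. The Grushko factors other than $\Z$ form a proper invariant system. The number $2r+k$ decreases when a system is enlarged, so there is a maximal proper invariant system $\A$.

An $\A$-tree is a cocompact $Q$-tree with trivial edge stabilizers whose non-trivial vertex stabilizers are the members of $\A$. We call a point \emph{fat} if its stabilizer is non-trivial. A \emph{representative} is an equivariant self-map $F$ of an $\A$-tree which sends vertices to vertices and edges to geodesic, possibly trivial, edge paths. Representatives exist because $\A$ is invariant. The transition matrix $M$ has as entry $M_{ee'}$ the number of times $F(e)$ crosses a translate of $e'$. Let $\lambda$ be its spectral radius. Tightening the images of edges to geodesics can only decrease a transition matrix.

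\medskip
\emph{Step 1: minimizing $\lambda$.} Each of the following moves, followed by tightening, lowers the number of orbits of edges and does not increase $\lambda$.

If $S$ is not minimal, retract it onto its minimal subtree. If $S$ is minimal and $M$ is reducible, collapse a proper $F$-invariant set of orbits of edges. The new vertex stabilizers form a proper invariant system, which equals $\A$ by maximality.

Finally, let $M$ be irreducible, with $wM=\lambda w$ for a positive vector $w$. Suppose that a non-fat vertex has exactly two edges $e,e'$. They lie in different orbits because $Q\neq\Z$; say $w_e\leq w_{e'}$. Let $c:S\to S'$ collapse the orbit of $e'$, and let $s:S'\to S$ stretch $e$ over $e\cup e'$. The matrix $M'$ of $cFs$ satisfies $w'M'\leq\lambda w'$, where $w'$ is the restriction of $w$. So its spectral radius is at most $\lambda$.

When no move is possible, $M$ is irreducible (possibly the $1\times1$ zero matrix) and its size is bounded in terms of $k$ and $r$. Only finitely many such integer matrices have spectral radius below a given bound. So we can choose an irreducible representative whose $\lambda$ is minimal among all representatives.

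If $\lambda\leq1$, then $F$ maps edges to edges or vertices, and it is of kind (a) after subdivision. A lift which fixes two sites fixes the segment between them. Since $Q$ acts freely and cofinitely on the edges, the proposition follows. From now on let $\lambda>1$. A positive solution of $M\ell=\lambda\ell$ gives edge lengths for which $F$ stretches every edge uniformly by $\lambda$.

\medskip
\emph{Step 2: $F$ is of kind {\rm (b)}.} We write $DF$ for the induced map on directions. As $Q$ acts freely on directions and $\varphi$ is injective,
\begin{equation}\label{gate}
DF^j(d)=DF^j(hd)\ \Longrightarrow\ h=1.
\end{equation}
Call a point a prevertex if some iterate of $F$ maps it to a vertex. Prevertices are dense, since $\lambda>1$.

Suppose that some iterate of $F$ is not locally injective at an interior point $x$ of an edge. Then $x$ is a prevertex, and we subdivide $S$ at the translates of its forward orbit. Let $d_0,d_0'$ be the two directions at $x$, let $d_i,d_i'$ be their images under $DF^i$, and let $p$ be minimal with $d_p=d_p'$. Choose a small $\epsilon>0$ such that the point at distance $\lambda^p\epsilon$ along $d_p$ is a prevertex. For each $i<p$, identify equivariantly the initial segments of length $\lambda^i\epsilon$ of $d_i$ and $d_i'$.

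These identifications take place in disjoint balls around the vertices, so the quotient $S'$ is a tree. By \eqref{gate} it is an $\A$-tree. The map $F$ descends to $S'$. We add the forward orbits of the endpoints of the folded segments to the vertices. Then each edge of $S'$ is mapped to an edge path, possibly with backtracking, which is $\lambda$ times as long. So the matrix $M'$ of these paths has spectral radius $\lambda$. It is irreducible, because the iterated images of any non-degenerate segment of $S$ cross every orbit of edges.

The image of $x$ in $S'$ has valence one. Retracting onto the minimal subtree and tightening therefore gives a matrix bounded by a proper principal submatrix of $M'$. Its spectral radius is less than $\lambda$, which is a contradiction.

\medskip
\emph{Step 3: two properties of $F$.} First, $F$ is injective on fat vertices. Indeed, let $Q$ act on $S$ through $\varphi$. This action has no global fixed point, since $F(S)$ is unbounded. So the non-trivial groups $\varphi^{-1}(Q_w)$, for vertices $w$, form a proper free factor system. It is invariant, and every member of $\A$ lies in one of its members, so it equals $\A$. If $v,v'$ are fat and $Fv=Fv'$, then $Q_v$ and $Q_{v'}$ lie in a single member of $\A$, so $v=v'$.

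Second, the preimage of an interior point of an edge has diameter at most some constant $K$. Indeed, each translate-crossing of $e'$ by $F(e)$ accounts for at most one preimage of a point of $e'$, by injectivity of $\varphi$. So only finitely many edges are mapped over a given edge. Moreover, the edges of $F(S)$ form finitely many $\varphi(Q)$-orbits, and $F^{-1}(\varphi(h)x)=hF^{-1}(x)$.

\medskip
\emph{Step 4: segments with fixed endpoints.} A turn, that is, a couple of distinct directions at a point, is \emph{illegal} if some $DF^j$ identifies its two directions. A segment without illegal turns is \emph{legal}; it is stretched by $\lambda^j$ under $F^j$. By \eqref{gate} there are finitely many orbits of illegal turns.

Call $[x,y]$ a \emph{Nielsen segment} if some lift $\gamma$, of degree $n$ say, fixes $x$ and $y$ but no point between them. We claim that there are finitely many orbits of Nielsen segments.

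Cut $[x,y]$ into maximal legal segments $\rho_0,\dots,\rho_q$. Tightening its image under $\gamma$ writes $[x,y]$ as a concatenation of subsegments of the legal segments $\gamma\rho_i$. This forces $\rho_i\subseteq\gamma\rho_i$, so each $\rho_i$ contains a fixed point of $\gamma$. Hence $q\leq1$, and $q=1$ because legal segments are stretched. Let $o$ be the vertex at the illegal turn. Then
\[ (\lambda^n-1)\,d(o,x)=d(o,\gamma o)=(\lambda^n-1)\,d(o,y),\]
so both legs have the same length $L$. Let $x_u,y_u$ be the points at distance $u$ from $o$ on the two legs. They are identified by some iterate of $F$ if $u<L$, but not if $u=L$.

For $u<L$, put $2u_j=d(F^jx_u,F^jy_u)$. By the second property in Step 3, each application of $F$ cancels a length at most $\lambda K/2$ from each leg. So $u_{j+1}\geq\lambda u_j-\lambda K/2$. As $u_j$ is eventually zero, we get $L\leq\lambda K/(2\lambda-2)$.

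For $0<u<L$, the points $x_u,y_u$ are not both fat, by the first property in Step 3. At a non-fat point there are finitely many directions in which the leg can continue. By \eqref{gate}, each of them leaves finitely many possibilities for the other leg. So, up to translation, the legs lie in one of finitely many couples of edge paths. These paths determine $L$ as the supremum of the $u$ for which $x_u$ and $y_u$ are eventually identified. This proves the claim.

\medskip
Now let $(\gamma,s)$ be a marking such that $\gamma$ fixes a second site. The fixed points of $\gamma$ on any segment are finite in number. So either $s$ is a direction, or $\gamma$ fixes a direction at $s$, or $\gamma$ fixes both ends of a Nielsen segment starting at $s$. Directions and oriented Nielsen segments have trivial stabilizers and form finitely many orbits, so the proposition follows.
\end{proof}

\begin{corollary}\label{product}
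Let $H$ be a non-trivial free product of finite type. If all pairs on proper free factors of $H$ are good, then every pair on $H$ is good. In particular, all pairs on free groups are good.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{count}(2) to the tree of Proposition~\ref{train}. In case (b), the directions and interior points together contribute $\tr(M^n)$ to $\Lambda(n)$. So $\Lambda\in\LL$ in both cases.
\end{proof}

\section{Seifert manifolds}
A pair $(V,\varphi)$ is \emph{fibred} if $V$ is torsion-free and has a normal subgroup $Z$, trivial or infinite cyclic, with the following properties. We have $\varphi^{-1}(Z)=Z$, and $Q=V/Z$ is either a free product of cyclic groups, or the group of a closed hyperbolic 2-orbifold whose singular points are cone points. A bar denotes the image modulo $Z$.

Let $V$ be the group of an orientable Seifert manifold with hyperbolic base, and let $Z$ be the fibre subgroup. Non-trivial cyclic subgroups of $Q$ have virtually cyclic normalizers. Hence
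\begin{equation}\label{normal}
\text{a cyclic subgroup of $V$ whose normalizer contains a free group of rank 2 lies in $Z$.}
\end{equation}
Applying this to $\varphi(Z)$ and to $\varphi^{-1}(Z)$, we see that every pair on $V$ is fibred.

\medskip

Suppose that $Z=\langle h\rangle$ is infinite. Define $k(\gamma)$ by $\gamma_*(h)=h^{k(\gamma)}$. Then $k(gt^n)=\varepsilon(g)k^n$, where $k=k(t)$ and $\varepsilon:Q\to\{\pm1\}$ is a $\varphi$-invariant character. We have
\begin{equation}\label{fibre}
|1-k(gt^n)|=|k|^n-\varepsilon(g)\,\sgn(k)^n.
\end{equation}
Let $Q_0\subseteq\ker\varepsilon$ be a torsion-free fully invariant subgroup of finite index in $Q$, and let $V_0$ be its preimage. We write $\ind_{Q_0}(\bar\gamma)$ for the index of the lift $t$ of the pair $(Q_0,\bar\gamma_*)$. The index formulas for circle bundles and for finite coverings show that $\ind_V(\gamma)=0$ if $k(\gamma)=1$, and that otherwise
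\begin{equation}\label{seif}
\ind_V(\gamma)=\frac{[C_{Q_0}(\bar\gamma):\overline{C_{V_0}(\gamma)}]}{[C_V(\gamma):C_{V_0}(\gamma)]}\;\sgn(1-k(\gamma))\;\ind_{Q_0}(\bar\gamma).
\end{equation}
When $Z=1$ we simply take $Q_0=Q$.

\begin{lemma}\label{nu}
Let $Z$ be infinite. If all pairs on $Q_0$ satisfy {\rm (G1)}, then $(V,\varphi)$ satisfies {\rm (G1)} and {\rm (G3)}.
\end{lemma}
\begin{proof}
Condition (G1) follows from \eqref{seif} and Lemma~\ref{noether}. For (G3), fix a lift $\delta$. By \eqref{seif}, the classes above $\bar\delta^j$ are either all essential or all inessential. There is an $m$ such that this alternative and the group $C_Q(\bar\delta^j)$ depend only on $d=\gcd(j,m)$. We treat each $d$ separately, and replace $\delta$ by $\delta^d$. So it suffices to count the classes above $\bar\delta^j$ for those $j$ with $C_Q(\bar\delta^j)=C_Q(\bar\delta)$ and $\kappa^j\neq1$, where $\kappa=k(\delta)$.

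Let $C$ be the preimage of $C_Q(\bar\delta)$ in $V$. For $u\in C$ write $u\delta u^{-1}=h^{b(u)}\delta$, and put $s_j=(\kappa^j-1)/(\kappa-1)$. The classes to be counted are the orbits of $C$ on the lifts $h^a\delta^j$, and $u$ acts on the exponent by
\[ a\mapsto\varepsilon(u)a+b(u)s_j.\]
On $C\cap\ker\varepsilon$ the function $b$ is a homomorphism. Its image is $c\Z$ with $c\geq1$, because $b(h)=1-\kappa$. If $\varepsilon$ is trivial on $C$, there are $c|s_j|$ orbits. Otherwise there are $(c|s_j|+r_j)/2$ orbits, where $r_j$ is the number of solutions of $2a\equiv b(u)s_j$ modulo $cs_j$, for a fixed $u$ with $\varepsilon(u)=-1$. The number $r_j$ depends only on the parity of $s_j$, and hence only on the parity of $j$. Finally, $|s_j|$ lies in $\LL$ by \eqref{fibre}.
\end{proof}

We next compare indices in a Seifert piece with indices in its boundary. Let $\theta$ be an injective endomorphism of a free group of finite rank $r\geq1$, and let $\rk(\theta)$ be the rank of $\Fix(\theta)$. An infinite reduced word $w$ fixed by $\theta$ is \emph{attracting} if the common prefix of $w$ and $\theta(w_i)$ has length $i+o_i$ with $o_i\to\infty$, where $w_i$ is the prefix of $w$ of length $i$. Such a word is also attracting for the powers of $\theta$. Let $a(\theta)$ be the number of $\Fix(\theta)$-orbits of attracting words, and put $\beta=2\,\rk+a-2$.

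\begin{theorem}[Jiang--Wang--Zhang \cite{JWZ}, Zhang--Zhao \cite{ZZ1,ZZ2}]\label{graphs}
For a pair on a free group of rank $r\geq1$, every lift satisfies $\ind(\gamma)=1-\rk(\gamma_*)-a(\gamma_*)$. The sum of $\max(0,\beta(\gamma_*))$ over the classes of any given degree is at most $2r-2$.
\end{theorem}

\begin{lemma}\label{neutral}
Let $(V,\varphi)$ be fibred, where $Q$ is the group of a compact hyperbolic orbifold with boundary. Let $E$ be the preimage of a boundary subgroup $\bar E$, and suppose that $\varphi(E)\subseteq E$. If $\gamma$ is a lift of $E$ and $\bar\gamma$ lies outside a certain finite set of commensurability classes of lifts of $\bar E$, then
\begin{enumerate}
\item $\bar E$ is the only boundary subgroup of $Q$ which is mapped into itself by a power of $\bar\gamma$;
\item $\ind_V(\gamma)=\ind_E(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ generate $E_0=\bar E\cap Q_0$, which is a maximal cyclic subgroup of the free group $Q_0$. Write $\bar\gamma_*(c)=c^{l(\gamma)}$. The invariants $\rk$, $a$ and $\beta$ refer to the action on $Q_0$.

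Every commensurability class of lifts of $\bar E$ contains a lift $\eta$ of $E_0$ with $l>0$, because an affine self-map of the finite group $\bar E/E_0$ has a periodic point. If $l=1$ then $\rk(\eta)\geq1$. If $l\geq2$ then $c^{\infty}$ and $c^{-\infty}$ are attracting words in different orbits. So $\beta(\eta)\geq0$. Strict inequality means that $\rk\geq2$, or that $\rk,a\geq1$, or that $a\geq3$, and then $\beta>0$ for all powers of $\eta$. We exclude the commensurability classes which contain such an $\eta$ with $\beta(\eta)>0$.

Suppose that $\bar\gamma$ is not excluded. Then all sufficiently divisible powers of $\bar\gamma$ have $(\rk,a)$ equal to $(1,0)$ or $(0,2)$, and $c$ accounts for their fixed elements and attracting words. A second invariant boundary subgroup would give further fixed elements or attracting words, so (1) holds. For $\bar\gamma$ itself, $(\rk,a)$ equals $(1,0)$, $(0,2)$ or $(0,0)$ according as $l(\gamma)=1$, $l(\gamma)\geq2$ or $l(\gamma)<0$. So $\ind_{Q_0}(\bar\gamma)=\sgn(1-l(\gamma))$ by Theorem~\ref{graphs}. This proves (2) if $Z=1$.

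If $Z$ is infinite, then $\ind_E(\gamma)=\sgn(1-k(\gamma))\,\sgn(1-l(\gamma))$. When $k(\gamma)=1$ or $l(\gamma)=1$, both sides of (2) vanish. Otherwise $C_{Q_0}(\bar\gamma)$ and $C_{V_0}(\gamma)$ are trivial. Then $C_V(\gamma)$ is finite, hence trivial, and \eqref{seif} gives (2).

Finally, suppose that infinitely many classes are excluded, with representatives $\eta_i$ as above. By the inequality in Theorem~\ref{graphs}, the $\eta_i$ fall into finitely many commensurability classes of $Q_0$. So we may assume that $\eta_i$ and $x_i\eta x_i^{-1}$ have a common power, for one lift $\eta$ and elements $x_i\in Q_0$. By Lemma~\ref{noether} we may assume that all powers of $\eta$ have the same centralizer $C$ in $Q_0$. The double cosets $E_0x_iC$ are distinct, since the $\eta_i$ are pairwise incommensurable as lifts of $\bar E$.

If $|l(t)|=1$, then $x_i^{-1}E_0x_i\subseteq C$ for all $i$. This is impossible, because $C$ is finitely generated, so its finite core graph carries only finitely many closed lifts of $c$. If $|l(t)|\geq2$, then any finite number of the words $x_i^{-1}c^\infty$ are attracting for a power of $\eta$, and they lie in different $C$-orbits. This contradicts the bound on $a$ in Theorem~\ref{graphs}.
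\end{proof}

We call a lift $\gamma$ of $E$ \emph{neutral} if $\bar\gamma$ is not excluded. By Lemma~\ref{rays}(2), the non-neutral lifts lie on finitely many rays modulo $Z$.

\begin{proposition}\label{fibred}
Every fibred pair is good.
\end{proposition}
\begin{proof}
We prove this first for $Z=1$, and then for infinite $Z$. In the second round Lemma~\ref{nu} supplies (G1) and (G3), so only (G2) remains to be shown.

Suppose that $Q$ is a free product of cyclic groups. For $Z=1$ we have Corollary~\ref{product}. For infinite $Z$ we use induction on the number of factors. If $Q$ is cyclic, then $V$ is flat. Otherwise let $V$ act on the tree which Proposition~\ref{train} provides for $Q$. The vertex pairs are good by induction. In case (b), \eqref{fibre} shows that the directions and interior points contribute
\[ |k|^n\,\tr(M^n)-\sgn(k)^n\,\tr(M_\varepsilon^n)\]
to $\Lambda(n)$, where $M_\varepsilon$ counts each crossing of an edge $ge'$ with the sign $\varepsilon(g)$. So $\Lambda\in\LL$, and Lemma~\ref{count} applies.

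Now let $Q$ be the group of a closed orbifold $O$. Subgroups of infinite index are virtually free, and $\chi(O)\neq0$, so the injection $\bar\varphi$ is an automorphism. It is induced by a homeomorphism $g$ of $O$. By the Nielsen--Thurston classification \cite{FLP}, we may take $g$ periodic, reducible or pseudo-Anosov.

\emph{If $g$ is periodic,} let $S$ be the universal cover $\HH^2$ with a sufficiently subdivided invariant triangulation. The stabilizers in $V$ are trivial or infinite cyclic. Fixed sets of lifts are connected, and $Q$ acts freely on the simplices of positive dimension. So the crowded markings lie on finitely many rays modulo $Z$, and Lemma~\ref{count} applies.

\emph{If $g$ is reducible,} cut $O$ along the boundary of a regular neighbourhood of the reducing curves, and let $S$ be the dual tree. The pairs at its vertices and edges are good by the first part of the proof. In a crowded marking $(\gamma,s)$, the lift $\gamma$ fixes an edge $e$ which equals $s$ or ends at $s$. It acts on the infinite cyclic group $Q_e$ by $l=\pm1$. The lifts with $l=-1$ lie on finitely many rays modulo $Z$. If $l=1$, the index vanishes at $e$ and at flat vertices, by \eqref{flat}. By Lemma~\ref{neutral} it also vanishes at the other vertices, outside finitely many rays modulo $Z$. So Lemma~\ref{count} applies again.

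\emph{If $g$ is pseudo-Anosov,} every lift $\bar\gamma$ has at most one periodic point in the universal cover, because it expands one transverse measure and contracts the other. If there is none, the index is zero. Otherwise $\ind_{Q_0}(\bar\gamma)$ is $1$ minus the number of unstable prongs which $\bar\gamma$ fixes at that point (see \cite{JG}). This gives (G1) for $Z=1$. The index vanishes only when $\bar\gamma$ reverses the orientation at a point with an odd number of prongs. These points lie above finitely many periodic orbits of $g$, whose contribution lies in $\LL$.

Apart from that contribution, a point $x\in\Fix(g^n)$ gives one essential class if $Z=1$. If $Z$ is infinite it gives $|1-k(\gamma_x)|$ essential classes, where $\gamma_x$ is a lift of degree $n$ fixing a point above $x$; here we use that the stabilizer of this point in $V$ is infinite cyclic. A Markov partition \cite{FLP} codes all but finitely many periodic orbits of $g$ bijectively, so $\#\Fix(g^n)$ lies in $\LL$. If $\varepsilon$ is non-trivial, let $g_+$ be the lift of $g$ induced by $t$ on the double cover defined by $\varepsilon$. Then
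\[ \sum_{x\in\Fix(g^n)}\varepsilon(\gamma_x)=\#\Fix(g_+^n)-\#\Fix(g^n)\]
lies in $\LL$ as well. Now \eqref{fibre} gives (G2).
\end{proof}

\section{Graph manifolds}\label{graphsec}
\begin{proposition}\label{graph}
Let $H$ be the group of a compact orientable irreducible graph manifold with incompressible boundary, which is neither a Seifert manifold nor a Sol manifold. Then every pair $(H,\varphi)$ is good.
\end{proposition}
\begin{proof}
Each piece of the torus decomposition is either a Seifert manifold with hyperbolic base or a twisted $I$-bundle over the Klein bottle (see \cite{AFW}). Insert a copy of $T^2\times I$ wherever two pieces of the first type meet. The dual tree $S$ is bipartite. It has \emph{Seifert vertices} $v$, with fibre subgroups $Z_v$, and \emph{flat vertices} of valence two. All edge groups are $\Z^2$. Two distinct edge groups at a Seifert vertex $v$ intersect in $Z_v$. The two neighbours $v,w$ of a flat vertex satisfy $Z_v\cap Z_w=1$. Consequently the fixed set of a non-trivial element has diameter at most $4$.

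\medskip
\emph{The map $F$.} Let $v$ be a Seifert vertex. The group $\varphi(Z_v)$ fixes a point, since otherwise its normalizer would act faithfully on a line. So $\varphi(H_v)$ preserves a bounded subtree and fixes a vertex $Fv$. As $H_v$ is not virtually abelian, this vertex is unique and is a Seifert vertex. By \eqref{normal}, $\varphi(Z_v)\subseteq Z_{Fv}$.

If $v,w$ are the neighbours of a flat vertex $x$, then $Fv\neq Fw$, because their fibres are independent. Both $Fv$ and $Fw$ are fixed by a copy of $\Z^2$, so they are at distance two, and we let $Fx$ be their midpoint. This gives an equivariant map of kind (a), which is injective on the two edges at each flat vertex. All vertex and edge pairs are good, by Proposition~\ref{fibred} and the flat case.

\medskip
\emph{The core.} Call a marking $(\gamma,e)$ of an edge \emph{neutral} if $\gamma$ is neutral, in the sense of Lemma~\ref{neutral}, at the Seifert end of $e$. The \emph{translate} of a marking $(gt^n,e)$ is $(\varphi(g)t^n,Fe)$. Translation commutes with taking powers, and the $n$-th translate of a marking of degree $n$ is conjugate to that marking. Call a marking \emph{regular} if it and all its iterated translates are neutral. The non-regular markings still lie on finitely many rays modulo the fibre at the Seifert end.

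The periodic points of $\gamma$ form a subtree $P(\gamma)$, possibly empty. Call an edge $e$ of $P(\gamma)$ regular if $(\gamma^j,e)$ is regular, where $\gamma^j$ fixes $e$. This does not depend on $j$. If $\gamma$ has degree $n$, then $(\gamma^j,\gamma e)$ is conjugate to the $n$-th translate of $(\gamma^j,e)$. So $\gamma$ preserves the set of regular edges and its complement.

By Lemma~\ref{neutral}, the Seifert end $v$ of a regular edge $e$ is a leaf of $P(\gamma)$, and $\ind_v(\gamma)=\ind_e(\gamma)$ if $\gamma$ fixes $v$. Remove all such $v$ and $e$. If exactly one of the two edges at a flat vertex $x$ has been removed, remove also $x$ and its other edge $e'$. The lift $\gamma$ fixes $x$ if and only if it fixes $e'$, and then $\ind_x(\gamma)=\ind_{e'}(\gamma)$ by \eqref{flat}. What remains is a subtree $Y(\gamma)$, and these subtrees form a core.

\medskip
\emph{Crowded markings.} If $(\gamma,s)$ is crowded, then $\gamma$ fixes an edge $e$ of $Y(\gamma)$ which equals $s$ or ends at $s$. Both edges at the flat end of $e$ are non-regular. Let $v,w$ be their Seifert ends and let $E=H_e$. The images of $\gamma$ in both $E/Z_v$ and $E/Z_w$ then lie on finitely many rays. So $\gamma$ lies on finitely many rays of the product $E/Z_v\times E/Z_w$, in which $E$ has finite index. By Lemma~\ref{rays}(3), the crowded markings lie on finitely many rays. Lemma~\ref{count}(2) finishes the proof.
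\end{proof}

\section{Hyperbolic pieces and the main theorem}
Let $W$ be a compact orientable aspherical 3-manifold with incompressible boundary and non-cyclic fundamental group $H$. We assume that $W$ is not a graph manifold (this includes Seifert and Sol manifolds), not a closed hyperbolic manifold, and not an $I$-bundle over a closed surface.

Cut $W$ along the tori of its torus decomposition, and cut the atoroidal pieces along the frontiers of their characteristic submanifolds. Insert product regions where needed, and reglue the toroidal parts to maximal graph manifolds. By geometrization and the characteristic submanifold theory (see \cite{AFW}, \cite[\S11]{Mo} and \cite[Chapter 5]{CM}), this divides $W$ along essential annuli and tori into the following pieces:
\begin{itemize}
\item \emph{elementary pieces}, which are solid tori and graph manifolds with boundary, including $T^2\times I$;
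\item \emph{surface pieces}, which are $I$-bundles over compact surfaces of negative Euler characteristic, attached along their whole vertical boundary;
\item \emph{rigid pieces}, which are acylindrical pared manifolds, attached along their paring locus.
\end{itemize}
Let $S_0$ be the dual tree. Each edge joins an elementary vertex to a non-elementary one, and has stabilizer $\Z$ or $\Z^2$. The stabilizers of two distinct edges at a non-elementary vertex intersect trivially. Every $\Z^2$ in the group of a non-elementary vertex lies in an edge group.

By Thurston's theorem, the group of a rigid piece is a geometrically finite Kleinian group whose maximal parabolic subgroups are the incident edge groups. By the theorems of Johannson and Mostow, an automorphism permuting these subgroups is induced by a PL homeomorphism of finite order of the piece, preserving the paring locus.

We use the following consequence of \cite[Theorem IV.1.2]{MS3}, applied to the atoroidal pieces of $W$.

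\begin{theorem}[Morgan--Shalen]\label{MS}
If $H$ acts on an $\R$-tree with virtually abelian arc stabilizers, then the group of each rigid piece, and each edge group of $S_0$, fixes a point.
\end{theorem}

\begin{lemma}\label{refine}
Let $(H,\varphi)$ be a pair. After cutting the surface pieces along finitely many vertical annuli and inserting solid tori, we obtain a dual tree $S$ with the properties listed above, and an equivariant map $F:S\to S$ of kind {\rm (a)}. If $F$ does not collapse an edge, it maps its elementary end to an elementary vertex.
\end{lemma}
\begin{proof}
A non-trivial subgroup fixes at most one elementary vertex, and its normalizer then fixes that vertex too. Segments of length three have trivial stabilizer, so every $\Z^2$ fixes a vertex, and in fact an elementary one. Therefore every embedded copy of the group of a Seifert piece fixes an elementary vertex. Adjacent Seifert pieces share a $\Z^2$, so the same holds for every embedded copy of the group of a graph manifold piece.

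For $n\geq1$, let $H$ act on $S_0$ through $\varphi^n$. This action has abelian edge stabilizers, so Theorem~\ref{MS} applies to it. In particular the boundary subgroups of a surface piece $\Sigma$ are elliptic. By \cite[Theorem III.2.6]{MS1}, the action of $\pi_1\Sigma$ on its minimal subtree is dual to a family $\mathcal C_n$ of disjoint essential two-sided curves, which may be empty.

If $c\in\mathcal C_n$, then $\varphi^n(c)$ lies in an edge group. By Theorem~\ref{MS}, $\varphi^m(c)$ is elliptic for all $m\geq n$, so $c$ can be isotoped off $\mathcal C_m$. Hence all the $\mathcal C_n$ together form a finite family of disjoint curves, up to isotopy. Cut every surface piece along this family, and let $S$ be the resulting tree.

Consider the finitely generated subgroups $B$ such that $\varphi^n(B)$ is elliptic in $S_0$ for all $n\geq0$. This collection is $\varphi$-invariant, and its members are elliptic in $S$ by construction. It contains the groups of the graph manifold pieces, the rigid pieces and the new surface pieces. It also contains the cyclic vertex groups, since each of these has a subgroup of finite index in a neighbouring vertex group. So $\varphi(H_v)$ is elliptic in $S$ for every vertex $v$ of $S$.

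Let $Fv$ be the elementary vertex fixed by $\varphi(H_v)$, if there is one. Otherwise $\varphi(H_v)$ fixes no edge, and $Fv$ is its unique fixed vertex. Consider an edge $e=[v,x]$ with $x$ elementary. If $\varphi(H_e)$ fixes no elementary vertex, then it fixes only one vertex, and $Fv=Fx$. If it fixes an elementary vertex $y$, then $Fx=y$ by the first paragraph, and $Fv$ equals $y$ or is adjacent to it. So $F$ extends to a simplicial map with the stated property.
\end{proof}

\begin{lemma}\label{rigid}
Let $\tau$ be a lift fixing a rigid vertex $v$ of $S$, and let $R=H_v$. Then some lift $\zeta\in R\tau^d$, with $d\geq1$, centralizes $R$ and fixes every edge at $v$.
\end{lemma}
\begin{proof}
Put $\psi=\tau_*$. The edges collapsed by some power of $\tau$ form an $H$-invariant forest $\Phi$. As there are finitely many orbits of edges, a single power $\tau^{p}$ with $p\geq1$ collapses all of them. Let $v'$ be the image of $v$ in the tree $S/\Phi$. Its stabilizer $R'$ is finitely generated and contains $R$. For $m\geq p$ we have $\psi^m(R')\subseteq R$, and $\psi^m$ maps the groups of the edges at $v'$ into groups of edges at $v$. So $\psi^m|_{R'}$ is a discrete faithful representation into ${\rm Isom}(\HH^3)$, in which these edge groups are parabolic.

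For $B=R$ or $B=R'$, fix a finite generating set and put
\[ \mu_m(B)=\inf_{x\in\HH^3}\ \max_{b}\ d(x,\psi^m(b)x),\]
where $b$ runs over the generators. Since $R\subseteq R'$ and $\psi^p(R')\subseteq R$, there is a constant $K$ such that
\[ \mu_m(R)\leq K\mu_m(R')\qquad\text{and}\qquad\mu_{m+p}(R')\leq K\mu_m(R)\qquad(m\geq p).\]
Suppose that $\mu_m(R')$ is unbounded. Choose a sequence of exponents $m$ along which $\mu_{m+p}(R')\geq\mu_m(R')$ and $\mu_{m+p}(R')\to\infty$. Along this sequence, $\mu_m(R')\to\infty$ and $\mu_m(R)\geq\mu_m(R')/K$.

After rescaling by $\mu_m(R')$, a subsequence converges to an action of $R'$ on an $\R$-tree with virtually abelian arc stabilizers \cite{MS1,Be,Pa}. By the last inequality, $R$ fixes no point of this tree. The groups of the edges at $v'$ do fix points, since they are finitely generated and parabolic in every representation of the sequence. So we can replace each translate of $v'$ in $S/\Phi$ by a copy of this $\R$-tree, attaching the edges at such fixed points. The resulting action of $H$ contradicts Theorem~\ref{MS}.

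Hence $\mu_m(R)$ is bounded. For any bound, consider the points of $\HH^3$ at which the elements of $R$ with displacement below this bound generate a non-elementary group. Since $R$ is geometrically finite, these points lie in a set which is compact modulo $R$. By discreteness, the maps $\psi^m|_R$ therefore fall into finitely many classes under conjugation by $R$.

In particular there are $b,e\geq1$ and a lift $\eta\in R\tau^e$ such that $\eta_*$ fixes $\psi^b(R)$ pointwise. By the same finiteness, there are $i>j$ such that $\eta_*^i$ and $\eta_*^j$ differ on $R$ by conjugation by an element of $R$. This element centralizes the non-elementary group $\psi^b(R)$, so it is trivial. As $\eta_*$ is injective, $\zeta=\eta^{i-j}$ centralizes $R$.

Since $\zeta_*$ is injective, $\zeta_*^{-1}(R)=R$. Suppose that $\zeta$ collapses an edge $[v,x]$. Then it maps the elementary vertex $x$ to $v$, so it collapses all edges at $x$. The groups of $x$ and of all its neighbours then lie in $R$. So $x$ is a leaf whose group equals its edge group. As our annuli are essential, this group is $\Z^2$. But a vertex with group $\Z^2$ is mapped to an elementary vertex by every lift, which is a contradiction. So $\zeta$ maps each edge $e$ at $v$ to an edge at $v$ which is fixed by $H_e$, that is, to $e$ itself.
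\end{proof}

\begin{proposition}\label{mixed}
Every pair $(H,\varphi)$ is good.
\end{proposition}
\begin{proof}
We use the tree of Lemma~\ref{refine}. The pairs at edges, elementary vertices and surface vertices are good by the previous sections. Let $v$ be a rigid vertex, with $\tau$, $R$ and $\zeta$ as in Lemma~\ref{rigid}. Then $\tau_*|_R$ is an automorphism permuting the incident edge groups, so it is induced by a homeomorphism of finite order. Hence this pair is good, by the example at the end of Section~3. The lifts fixing $v$ act on the universal cover of the piece, and $\zeta$ acts trivially.

Let $e$ be an edge at $v$, and let $\gamma$ be a lift fixing $e$. Write $\gamma^d=u\zeta^n$ with $u\in R$. Then $u\in H_e$, and $\gamma$ commutes with $\zeta$ and with $u$. Call $(\gamma,e)$ \emph{neutral} if $u\neq1$. In that case no power of $u$ fixes another edge at $v$, so $e$ is the only edge at $v$ which is periodic under $\gamma$. Moreover $\ind_v(\gamma)=0$, because $\gamma^d$ has no fixed point in the universal cover of the piece. Also $\ind_e(\gamma)=0$ by \eqref{flat}, because $\gamma$ commutes with $u$.

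If $u=1$, then $\gamma$ acts with finite order on the plane or strip which corresponds to $e$, so it fixes a simplex there. The group $H_e$ acts freely and cofinitely on these simplices. So the non-neutral markings of $e$ lie on finitely many rays.

For an edge at a surface vertex, we define neutrality by Lemma~\ref{neutral} with $Z=1$, and the same conclusions hold. Define regular edges of the periodic subtree $P(\gamma)$ as in Section~\ref{graphsec}. Removing every regular edge together with its non-elementary end gives a core $Y(\gamma)$. In a crowded marking $(\gamma,s)$, the lift $\gamma$ fixes a non-regular edge which equals $s$ or ends at $s$. So the crowded markings lie on finitely many rays, and Lemma~\ref{count}(2) applies.
\end{proof}

We can now assemble the proof of our main result.

\begin{theorem}\label{main}
Let $f$ be a continuous self-map of a compact orientable aspherical 3-manifold. Then $N_f(z)$ is a radical of a rational function. In particular, it is algebraic.
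\end{theorem}
\begin{proof}
Let $\varphi$ be the endomorphism which $f$ induces on the fundamental group $G$. By Scott's core theorem (see \cite{AFW}), every finitely generated subgroup of $G$ is again the group of a compact orientable aspherical 3-manifold. Apply the commutativity of Nielsen numbers to the homomorphisms $G\to\varphi(G)$ and $\varphi(G)\subseteq G$. It shows that replacing $G$ by $\varphi(G)$ changes none of the numbers $N(\varphi^n)$. By Lemma~\ref{noether}, $\varphi$ becomes injective after finitely many such replacements. It remains to prove (G2) for the pair $(G,\varphi)$.

If $G$ is the group of a closed Euclidean or Nil manifold, this is the theorem of \cite{DD}. For closed Sol manifolds it is proved in \cite{FL}. None of these groups is a proper free factor of the group of an aspherical 3-manifold, since subgroups of infinite index have cohomological dimension at most two. We claim that all other pairs are good.

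By Corollary~\ref{product} and induction on the number of Grushko factors, we may assume that $G$ is freely indecomposable. We may also assume that it is not flat, so the manifold has incompressible boundary. Proposition~\ref{fibred} covers Seifert manifolds with hyperbolic base and $I$-bundles over closed hyperbolic surfaces. Proposition~\ref{graph} covers the other graph manifolds. On a closed hyperbolic manifold, Mostow rigidity shows that $\varphi$ is induced by an isometry of finite order, so the pair is good. Proposition~\ref{mixed} covers all remaining cases.
\end{proof}

\begin{remark}
Finite graphs and compact aspherical surfaces, orientable or not, are homotopy equivalent to compact orientable aspherical 3-manifolds. So Theorem~\ref{main} applies to all their self-maps. We have not treated non-orientable 3-manifolds.
\end{remark}

\section{Some examples}\label{examples}
We first show that radicals of every degree occur. Let $\Sigma$ be a closed orientable surface of genus two, let $\xi:\Sigma\to S^1$ be surjective on fundamental groups, and let $k\geq2$. Consider the self-covering
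\[ f(x,y)=(x,\xi(x)y^k)\]
of $\Sigma\times S^1$. The base has a single essential class in each degree, and the count in Lemma~\ref{nu} applies with $c=1$. So $N(f^n)=(k^n-1)/(k-1)$, and
\[ N_f(z)=\left(\frac{1-z}{1-kz}\right)^{1/(k-1)}.\]

\medskip

Next we show that asphericity is needed. Let $g$ be the self-map of $S^1\vee S^2$ which is the identity on $S^1$ and acts on $\pi_2=\Z[x^{\pm1}]$ as multiplication by $1+x$. The Reidemeister trace of $g^n$ is $(1+x)^n$, so $N(g^n)=n+1$. The space $S^1\vee S^2$ is a homotopy retract of $(S^1\times S^2)\#(S^1\times S^2)$. By commutativity, this closed 3-manifold has a self-map with the transcendental Nielsen zeta function $e^{z/(1-z)}/(1-z)$.

\medskip

Finally we show that Theorem~\ref{main} fails in every higher dimension.

\begin{theorem}\label{four}
For every $d\geq4$ there is a closed orientable aspherical $d$-manifold with a self-map $f$ such that $N_f(z)$ is transcendental.
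\end{theorem}
\begin{proof}
Let $Q$ be free on $a_1,a_2,b$. Define $\xi:Q\to\Z^2$ by $\xi(a_1)=(1,0)$, $\xi(a_2)=(0,1)$ and $\xi(b)=0$. Put
\[ \varphi(a_i)=a_i,\qquad \varphi(b)=\prod_{(p,q)\in\{\pm1\}^2}(a_1^pa_2^q)\,b\,(a_1^pa_2^q)^{-1},\]
with the factors in any order. Then $\xi\circ\varphi=\xi$.

Consider the tree of the splitting of $Q$ with one vertex group $\langle a_1,a_2\rangle$ and one loop $b$. The induced map has no illegal turns and multiplies all distances by $4$. So each lift has at most one fixed point. By Proposition~\ref{trace}, $\varphi^n$ has $1+4^n$ essential classes $wt^n$. The vertex group contributes the class of $t^n$. The edge contributes $4^n$ classes, whose values $\xi(w)$ are the sums of the $4^n$ sequences of $n$ vectors from $\{\pm1\}^2$. Two of these come from fixed directions, and they are distinguished from each other and from $t^n$ by $\xi$.

Put $b_n=\binom{n}{n/2}$ for even $n$, and $b_n=0$ for odd $n$. Then both coordinates of $\xi(w)$ are non-zero for exactly $(2^n-b_n)^2$ of the essential classes.

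Let $\Sigma$ be a closed orientable surface of genus three, and let $c_1,c_2$ be disjoint curves which together cut it into two tori with two holes each. For $s\in\Z^2$, let $\alpha^s$ be the product of the $s_1$-th Dehn twist about $c_1$ and the $s_2$-th Dehn twist about $c_2$. Both halves of $\Sigma$ are fixed and have index $-2$. They lie in different fixed point classes if and only if $s_1s_2\neq0$, and there are no other essential classes (see \cite{JG}). So $N(\alpha^s)$ is $2$ if $s_1s_2\neq0$, and $1$ otherwise. Every $\alpha^{s'}$ preserves each of these classes.

Let $X$ be the $\Sigma$-bundle over the wedge of three circles with monodromy $w\mapsto\alpha^{\xi(w)}$. The endomorphism $(x,w)\mapsto(x,\varphi(w))$ of $\pi_1X=\pi_1\Sigma\rtimes Q$ is induced by a fibre map $g$. Above the class $wt^n$, the map $g^n$ acts on the fibre as $\alpha^{\xi(w)}$. The index formula for fibre maps gives
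\[ N(g^n)=1+4^n+(2^n-b_n)^2.\]

A closed orientable surface of genus three retracts onto a wedge of three circles. Pulling back $X$, we obtain a closed orientable aspherical 4-manifold which retracts onto $X$. Its product with a torus of dimension $d-4$ retracts onto $X$ as well. Let $f$ be this retraction followed by $g$. By commutativity, $N(f^n)=N(g^n)$ for all $n$.

Suppose that $N_f(z)$ is algebraic. Then so is $zN_f'(z)/N_f(z)=\sum N(f^n)z^n$. The series $\sum(1+2\cdot4^n)z^n$ is rational, and $\sum_{n\geq0}2^nb_nz^n=(1-16z^2)^{-1/2}$. So $\sum b_n^2z^n$ is algebraic. But $b_n^2\sim 2\cdot4^n/(\pi n)$ for even $n$. Hence this series grows like a positive multiple of $-\log(1-4z)$ as $z$ increases to $1/4$, which is incompatible with a Puiseux expansion at that point.
\end{proof}

The polyhedron $X$ in this proof is aspherical and three-dimensional. So Theorem~\ref{main} does not extend from manifolds to polyhedra either.

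\end{document}
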